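\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{RK}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\def\S{\Sigma}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\vt{\vartheta}

\begin{document}
\title[Rigidity of Weingarten hypersurfaces]{Rigidity of Weingarten hypersurfaces in warped product manifolds, with and without star-shapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a class of warped products, which includes the (Anti-)de Sitter--Schwarzschild and Reissner--Nordstr\"om manifolds, a closed star-shaped hypersurface satisfying any monotone relation between its principal curvatures is a slice. We then remove star-shapedness from the theorems of Brendle--Eichmair and Wu--Xia on constant $H_k$ and $H_k/H_l$, when $k=n-1$ or the hypersurface is convex. This settles the case of three-dimensional ambient manifolds. Examples show that for general elliptic equations star-shapedness is necessary, even in the Schwarzschild manifold.
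\end{abstract}
\maketitle

\section{Introduction}

Alexandrov \cite{A} proved that a closed embedded hypersurface of constant mean curvature in Euclidean space is a round sphere. His reflection method asks only for ellipticity, so in space forms it applies to general relations between the principal curvatures, see Korevaar \cite{Kor}. A warped product has too few reflections, and the theory there has been built on formulae of Minkowski type. Montiel \cite{Mon} treated star-shaped hypersurfaces of constant mean curvature, and Brendle \cite{B} replaced star-shapedness by embeddedness. Brendle and Eichmair \cite{BE} handled the higher order mean curvatures $H_k$ for hypersurfaces which are both star-shaped and convex, and Li, Wei and Xiong \cite{LWX} removed the convexity. Wu and Xia \cite{WX} proved the rigidity of star-shaped hypersurfaces with constant $H_k/H_l$, and with certain linear relations among the $H_j$. Their results were extended to radial coefficients by Kwong, Lee and Pyo \cite{KLP}, and to shifted curvatures and coefficients involving the support function by Sheng, Wang and Wu \cite{SWW}. See also \cite{AIR,GM,RU}.

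These results have two limitations. The equation must be built from elementary symmetric functions so as to fit the Newton--Maclaurin inequalities. Moreover, as far as we know, every result on constant $H_k$ or $H_k/H_l$ with $k\geq2$ in the Schwarzschild manifold assumes star-shapedness. We remove the first limitation, and the second one in part.

Let $n\ge3$, let $(N^{n-1},g_N)$ be a closed connected manifold with sectional curvature at least $K$, and let $I$ be an open interval. We consider $M=I\times_\lambda N$ with the metric $\bar g=dr^2+\lambda(r)^2g_N$, and put
\[q=\frac{\lambda\lambda''+K-\lambda'^2}{\lambda}.\]
The following conditions will be used.
\begin{itemize}
\item[(C1)] $\lambda'>0$.
\item[(C2)] $q>0$.
\item[(C3)] $K\le0$, or $\lambda''\ge0$ on $I$, or $q$ is non-increasing on $I$.
\item[(C4)] $2\frac{\lambda''}{\lambda}-(n-2)\frac{K-\lambda'^2}{\lambda^2}$ is non-decreasing.
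\end{itemize}
The first two are those of \cite{WX}, and the last two are weaker than the conditions with the same names there. All four hold in the (Anti-)de Sitter--Schwarzschild manifolds, where $q$ is a positive multiple of $\lambda^{1-n}$, and in the Reissner--Nordstr\"om manifolds, where $\lambda''\geq0$.

Hypersurfaces are smooth, closed, connected and embedded. The unit normal $\nu$ of $\S$ is chosen to equal $\p_r$ where $r|_\S$ is maximal. We write $u=\<\lambda\p_r,\nu\>$ for the support function, $\kappa_1\le\dots\le\kappa_{n-1}$ for the principal curvatures, and $H_k=\sigma_k(\kappa)/\binom{n-1}{k}$, with $H_0=1$. We call $\S$ \emph{star-shaped} if $u\ge0$, \emph{convex} if $\kappa_1\ge0$, and \emph{$k$-convex} if $H_1,\dots,H_k\ge0$. A \emph{slice} is a hypersurface $\{r\}\times N$. A function $F$ is \emph{elliptic} if it is smooth and symmetric on an open convex symmetric set $\Gamma\subset\mathbb R^{n-1}$ and $F_i=\p F/\p\kappa_i>0$. An equation for $F(\kappa)$ includes the requirement $\kappa\in\Gamma$.

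Our first theorem involves no equation.

\begin{theo}\label{A}
Assume (C1)--(C3), and let $\S\subset M$ be star-shaped. If $\S$ is not a slice, then there are points $x,y\in\S$ with
\[r(x)>r(y),\qquad u(x)>u(y),\qquad \kappa_i(x)>\kappa_i(y)\quad\text{for all }1\le i\le n-1.\]
\end{theo}

\begin{coro}\label{corA}
Assume (C1)--(C3). A star-shaped hypersurface $\S\subset M$ is a slice in each of the following cases.
\begin{itemize}
\item[(i)] $F(r,u,\kappa)$ is constant, where $F$ is any function which increases strictly when all its arguments increase strictly. This includes every elliptic $F(\kappa)$, and also $F=\kappa_i$ for a single $i$.
\item[(ii)] $\S$ is $k$-convex and, for some $1\le l\le k\le n-1$,
\[\sum_{i=0}^{l-1}a_i(r,u)H_i=\sum_{j=l}^kb_j(r,u)H_j.\]
Here each coefficient is either zero or continuous and positive, not all are zero, the $a_i$ are non-increasing and the $b_j$ are non-decreasing in both variables.
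\end{itemize}
\end{coro}

Next we turn to hypersurfaces which are not assumed to be star-shaped.

\begin{theo}\label{B}
Let $N$ have constant curvature $K$, and assume (C1), (C2) and (C4). Let $0\le l<k\le n-1$ and $k\ge2$. Suppose that $H_l$ has no zeros on $\S\subset M$ and that $H_k/H_l$ is constant. If $k=n-1$, or if $\S$ is convex, then $\S$ is a slice.
\end{theo}

Thus either one of the two geometric hypotheses of \cite{BE} suffices. For $n=3$ the condition $k=n-1$ is automatic. Together with \cite{B}, this shows that in the three-dimensional examples above every closed embedded surface with constant $H_1$, $H_2$ or $H_2/H_1$ is a slice.

Theorem \ref{B} rests on a result for a large class of equations. Recall that $F$ is \emph{Schur-concave} if $(\kappa_i-\kappa_j)(F_i-F_j)\le0$ for all $i,j$. Every concave symmetric function has this property. Let $\mathbb U$ be the universal cover $\tilde N$ if $K\le0$, and an open hemisphere of $\tilde N$ if $K>0$.

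\begin{theo}\label{C}
Let $N$ have constant curvature $K$, and assume (C1), (C2) and (C4). Let $F$ be elliptic and Schur-concave.
\begin{itemize}
\item[(i)] No closed embedded hypersurface of $I\times_\lambda\mathbb U$ has constant $F(\kappa)$.
\item[(ii)] If $\S\subset M$ is convex, $H_2>0$ and $F(\kappa)$ is constant, then $\S$ is star-shaped. If (C3) holds as well, it is a slice.
\end{itemize}
\end{theo}

Neither (C4) nor Schur-concavity can be omitted, and star-shapedness cannot be omitted from Corollary \ref{corA}.

\begin{theo}\label{D}
Let $N=\mathbb S^{n-1}$ and $K=1$.
\begin{itemize}
\item[(i)] For any $0\le l<k\le n-1$, some warped product satisfying (C1)--(C3) contains a strictly convex sphere with constant $H_k/H_l$ which is not star-shaped.
\item[(ii)] The Schwarzschild manifold contains a strictly convex sphere which is not star-shaped and satisfies an elliptic equation $H_1-\beta H_2=\mathrm{const}$ with $\beta>0$.
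\end{itemize}
\end{theo}

\begin{RK}
\
\begin{itemize}
\item[(1)] Corollary \ref{corA}(ii) contains \cite[Theorem 1.3]{WX}, with no need for (C4) or for the restriction $k\le n-2$. Under (C3), it also contains \cite[Theorem 1.2]{WX} and, for embedded hypersurfaces, the unshifted case of \cite[Theorem 1.1]{SWW}, without the strict convexity required there for coefficients depending on $u$. The fibre need not have constant curvature.
\item[(2)] Proposition \ref{quot} extends \cite[Theorem 1.1]{WX} to such fibres under (C1) and (C2) alone.
\item[(3)] For the mean curvature, examples as in Theorem \ref{D}(i) were obtained in \cite{B} from the work of Pacard and Xu \cite{PX}.
\end{itemize}
\end{RK}

In the proof of Theorem \ref{A}, a maximum principle for a function of two points and one auxiliary level takes the place of Alexandrov's reflections. The use of two-point functions and mirror couplings is borrowed from Andrews and Clutterbuck \cite{AC}, see also the survey \cite{B2}. Theorem \ref{C} combines reflections in the fibre, as in \cite{HH}, with a flux formula in the spirit of \cite{KKS}. Its main step compares the two sheets of a rotational hypersurface along radial lines.

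Section 2 collects basic formulae. Section 3 treats star-shaped hypersurfaces and proves Theorem \ref{A} and Corollary \ref{corA}. Theorems \ref{B}--\ref{D} are proved in Section 4.

\section{Preliminaries}

Let $\Gamma_k=\{H_1,\dots,H_k>0\}$. This convex cone is a component of $\{H_k>0\}$. For $0\le l<k$, the function $F=(H_k/H_l)^{1/(k-l)}$ is elliptic and concave on $\Gamma_k$, and
\begin{equation}\label{NM}
\sum_iF_i\kappa_i=F,\qquad\sum_iF_i\ge1,\qquad\sum_iF_i\kappa_i^2\ge F^2 .
\end{equation}
The two inequalities follow from the identities $\sum_i\p_iH_j=jH_{j-1}$ and $\sum_i\kappa_i^2\p_iH_j=(n-1)H_1H_j-(n-1-j)H_{j+1}$, because $H_{j+1}/H_j$ is non-increasing in $j\le k$ by Newton's inequalities.

Set $V=\lambda'$ and $X=\lambda\p_r$, and let $\Phi(r)$ be a primitive of $\lambda$. Let $h$ be the second fundamental form of $\S$, identified with the shape operator. Let $\vt\in[0,\pi]$ be the angle between $\nu$ and $\p_r$, so that $u=\lambda\cos\vt$, and put $L=|X^T|=\lambda\sin\vt$. From $\bar\nabla X=V\bar g$ we get
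\begin{equation}\label{basic}
\nabla\Phi=X^T,\qquad\nabla^2\Phi=Vg-uh,\qquad\nabla u=hX^T .
\end{equation}
Under (C1) it follows that $h>0$ at a highest point of $\S$. Hence, if $H_l$ has no zeros and $H_k/H_l$ is constant, then $\kappa\in\Gamma_k$ everywhere.

\begin{lemm}\label{codazzi}
At a point where $u\ge0$, every unit vector $e$ tangent to $\S$ satisfies
\[(\nabla_{X^T}h)(e,e)-(\nabla_eh)(e,X^T)\ge q\lambda^{-3}u\,\big(L^2-\<X,e\>^2\big).\]
\end{lemm}
\begin{proof}
We may assume $L>0$. Write $\nu=\cos\vt\,\p_r+\sin\vt\,\xi$ and $e_1=X^T/L=\sin\vt\,\p_r-\cos\vt\,\xi$, with $\xi$ tangent to the slice. For $e\perp e_1$, the Codazzi equation expresses the left side as
\[L\sin\vt\cos\vt\,\big(\sec(\xi,e)-\sec(\p_r,e)\big).\]
Here $\sec(\xi,e)\ge(K-\lambda'^2)/\lambda^2$ and $\sec(\p_r,e)=-\lambda''/\lambda$. A component of $e$ along $e_1$ contributes nothing, since $\p_r\wedge\xi$ is an eigenvector of the curvature operator.
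\end{proof}

We shall mostly work in the coordinate $t=\int dr/\lambda$, and dots denote $t$-derivatives. With $f=1/\lambda$ and $\hat g=dt^2+g_N$ we have
\begin{equation}\label{conf}
\bar g=f^{-2}\hat g,\qquad \dot f=-Vf,\qquad Kf-\ddot f=q,\qquad h=f\hat h-\dot f\cos\vt\;\mathrm{Id},
\end{equation}
where $\hat h$ is the shape operator for $\hat g$. A direct computation shows that the $r$-derivative of the function in (C4) is $2\lambda^{-n}\mathcal M'$, where
\[\mathcal M=\lambda^{n-1}q.\]
So (C4) says that $\mathcal M$ is non-decreasing.

Let $S$ and $\sn$ solve $S''=KS$ and $\sn''=-K\sn$, with value $0$ and derivative $1$ at the origin. Put
\[C=S',\qquad\cs=\sn',\qquad\varpi(s)=\int_0^sS,\qquad\omega(s)=\int_0^s\sn.\]
Then $C^2-KS^2=1$, $\cs=1-K\omega$ and $\sn^2=2\omega-K\omega^2$. If $K<0$, then (C2) and Sturm's theorem show that any two values of $t$ differ by less than $\pi/\sqrt{-K}$. Thus $S$ is positive at all positive differences of heights.

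Let $\pi:M\to N$ be the projection and $d(x,y)=d_N(\pi x,\pi y)$. We recall the usual consequence of the second variation formula, see \cite{AC}. Let $\gamma$ be a minimizing unit speed geodesic from $\pi x$ to $\pi y$, of length $d>0$, and identify tangent spaces by parallel transport along $\gamma$. Then $\omega\circ d_N$ has a smooth upper support function at $(\pi x,\pi y)$ with gradient $\sn d\,(-\gamma',\gamma')$, whose Hessian in the direction $(Y,Y')$ is at most
\begin{equation}\label{secondvar}
\cs d\,\big(|Y|^2+|Y'|^2-2Y_1Y_1'\big)-2\<Y^\perp,Y'^\perp\>.
\end{equation}
Here $Y_1$ and $Y^\perp$ are the components along and orthogonal to $\gamma'$. If $K>0$ and $d=\pi/\sqrt K$, then $N$ is a round sphere by Toponogov's theorem, and $\omega\circ d_N$ is itself smooth with this gradient and Hessian.

Finally, $\S$ separates $M$. Let $\Omega$ be the open component out of which $\nu$ points. If $\S$ is star-shaped, then $\p_t$ never points into $\Omega$ along $\S$. Consequently $\bar\Omega$ is invariant under decreasing $t$, and $M\setminus\Omega$ under increasing $t$.

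\section{Rigidity for star-shaped hypersurfaces}

Until the end of the proof of Theorem \ref{A}, we assume (C1)--(C3), and $\S$ is star-shaped and not a slice. For $x,y\in\S$ and $t(y)<m<t(x)$ define
\begin{equation}\label{Z}
Z(x,y,m)=\frac{2S(a)S(b)}{f(m)^2\big(\varpi(a+b)+\omega(d(x,y))\big)},\qquad a=t(x)-m,\quad b=m-t(y).
\end{equation}
To motivate this, we note that in Euclidean space $\max_mZ$ is the squared distance from the origin to the hyperplane which reflects $x$ to $y$.

Since $2S(a)S(b)=\varpi(a+b)-\varpi(|a-b|)$, we have $Z\le f(m)^{-2}$. Let $Z_*>0$ be the supremum of $Z$. When $x$ and $y$ tend to a common point $x_0$, we have $\limsup Z\le L(x_0)^2$. If $L(x_0)>0$, equality is reached along a curve tangent to $X^T$, with $a=b$. Hence
\begin{equation}\label{LZ}
L^2\le Z_*\quad\text{on }\S,
\end{equation}
and at least one of the following alternatives holds.
\begin{itemize}
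\item[(a)] $Z_*=Z(x,y,m)$ for some $x,y,m$. Then $d(x,y)>0$. Otherwise the vertical segment from $y$ to $x$ would lie in $\S$, giving $L(x)^2=\lambda(x)^2>f(m)^{-2}\ge Z_*$.
\item[(b)] $Z_*=L(x_0)^2$ for some $x_0$, and we put $m=t(x_0)$. Since $x_0$ maximizes $L^2=\lambda^2-u^2$, \eqref{basic} gives $(V-uh)X^T=0$ there. In particular $u(x_0)>0$.
\end{itemize}
In both cases $Z_*f(m)^2<1$. Multiplying $\bar g$ by a constant, we arrange that $f(m)=1$, and set
\[v=-\dot f(m)>0,\qquad\eta=\frac2{Z_*}-1>1,\qquad\delta=\eta-1,\qquad\zeta=\sqrt{\eta^2-1},\]
\[G(a,b)=(\eta+1)S(a)S(b)-\varpi(a+b).\]
Then
\begin{equation}\label{W}
\omega(d(x',y'))\ge G\big(t(x')-m,\,m-t(y')\big)
\end{equation}
for $x',y'\in\S$ with $t(y')<m<t(x')$. The same holds for all $x'\in\bar\Omega$ and $y'\in M\setminus\Omega$ with such heights. Indeed, move $x'$ at constant height along a minimizing geodesic towards $\pi y'$. The path ends above $y'$, hence in $M\setminus\Omega$, so it meets $\S$, and $d$ has not increased. Then move $y'$ in the same manner.

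Write $S_a=S(a)$, $C_a=C(a)$, $T_a=C_a/S_a$, and likewise for $b$. Note that $S_a^{-2}=T_a^2-K$. The partial derivatives of $G$ are
\begin{gather*}
G_1=\eta C_aS_b-S_aC_b,\qquad G_2=\eta S_aC_b-C_aS_b,\\
G_{11}=G_{22}=KG-1,\qquad G_{12}=\eta C_aC_b-KS_aS_b.
\end{gather*}
Whenever $\omega(d)=G(a,b)$, we have $G_{11}=G_{22}=-\cs d$ and
\begin{gather}
G_1^2+\sn^2d=\zeta^2S_b^2,\qquad G_2^2+\sn^2d=\zeta^2S_a^2,\label{id1}\\
G_1C_a+S_a\cs d=\eta S_b,\qquad G_2C_b+S_b\cs d=\eta S_a,\label{id2}\\
G_{12}\sn^2d-G_1G_2\cs d=\zeta^2S_aS_b.\label{id3}
\end{gather}
For \eqref{id1}, observe that $G_1^2+2G-KG^2$ does not depend on $a$, and evaluate it at $a=0$. For \eqref{id2}, use $\cs d=C_aC_b-K\eta S_aS_b$. Differentiating $G_1^2+2G-KG^2=\zeta^2S_b^2$ in $b$ gives $G_1G_{12}+G_2\cs d=\zeta^2S_bC_b$. So the left side of \eqref{id3} is $\zeta^2S_b(G_{12}S_b-G_1C_b)=\zeta^2S_aS_b$.

We first consider alternative (a). The equation $\p_mZ=0$ reads $T_a-T_b=2v$. Therefore $a<b$, $S_a<S_b$, and
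\[T_a=p+v,\qquad T_b=p-v,\qquad\text{where }p=\frac{S(a+b)}{2S_aS_b}>0.\]
Let $f_x,f_y,\dot f_x,\dot f_y$ denote values at $x$ and $y$, and define
\[\alpha=\frac{f_x}{pS_a},\qquad\beta=\frac{f_y}{pS_b},\qquad w_x=f_xC_a-\dot f_xS_a,\qquad w_y=f_yC_b+\dot f_yS_b,\]
\[\varrho=\frac vp,\qquad A=\frac{G_1}{pS_aS_b}=\delta+(\delta+2)\varrho,\qquad B=\frac{G_2}{pS_aS_b}=\delta-(\delta+2)\varrho.\]
Integrating $Kf-\ddot f=q$ from $m$, we find
\begin{equation}\label{ab}
\begin{split}
1-\alpha&=\frac1p\int_0^a\big(C(s)-T_aS(s)\big)q(m+s)\,ds,\\
1-\beta&=\frac1p\int_0^b\big(C(s)-T_bS(s)\big)q(m-s)\,ds,
\end{split}
\end{equation}
as well as $w_x=1+\int_0^aS(s)q(m+s)\,ds$ and $w_y=1+\int_0^bS(s)q(m-s)\,ds$. Hence
\[0<\alpha,\beta<1,\qquad w_x,w_y>1.\]

\begin{lemm}\label{couple}
In alternative (a), we have $B\ge0$, $u(x)>u(y)$, and $\kappa_i(x)-\kappa_i(y)\ge p\,\mathcal E/\zeta$ for all $i$, where
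\[\mathcal E=Aw_x+Bw_y-\eta(\alpha+\beta)+2\sqrt{\alpha\beta}.\]
Moreover,
\begin{equation}\label{lower}
\min(\alpha,\beta)^2\ge1-\varrho-\frac{K(\delta+2)}{2p^2}.
\end{equation}
\end{lemm}
\begin{proof}
We compute with $\hat g$. Let $W$ be the difference of the two sides of \eqref{W}, with $\omega\circ d$ replaced by its support function. On $\bar\Omega\times(M\setminus\Omega)$ it has a local minimum at $(x,y)$. So $-\nabla_xW$ and $\nabla_yW$ are non-negative multiples of the unit normals $\hat\nu_x$ and $\hat\nu_y$. By \eqref{id1},
\[\zeta S_b\,\hat\nu_x=G_1\p_t+\sn d\;\gamma',\qquad\zeta S_a\,\hat\nu_y=G_2\p_t+\sn d\;\gamma'.\]
Star-shapedness gives $G_2\ge0$, that is, $B\geq0$. Since $S_a<S_b$ and $G_1>0$, we also get $\cos\vt_x\ge\cos\vt_y$ and $u(x)>u(y)$.

The unit vectors
\[E_x=\frac{G_1\gamma'-\sn d\;\p_t}{\zeta S_b},\qquad E_y=\frac{G_2\gamma'-\sn d\;\p_t}{\zeta S_a}\]
are tangent to $\S$. Let $\iota:T_x\S\to T_y\S$ be the isometry which sends $E_x$ to $-E_y$ and is parallel transport on $\{\p_t,\gamma'\}^\perp$. By \eqref{secondvar}, for ambient vectors $Y,Y'$ with $\p_t$-components $Y_0,Y_0'$, the Hessian of $W$ is at most
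\[\cs d\,(|Y|^2+|Y'|^2)+2G_{12}Y_0Y_0'-2\cs d\;Y_1Y_1'-2\<Y^\perp,Y'^\perp\>.\]
For tangent vectors the last three terms add up to $-2\<\iota Y,Y'\>$, by \eqref{id3}. The second order condition on $\S\times\S$ is therefore
\[\zeta S_b\,\hat h_x(Y,Y)-\zeta S_a\,\hat h_y(Y',Y')+\cs d\,(|Y|^2+|Y'|^2)-2\<\iota Y,Y'\>\ge0.\]
For a unit vector $e$, choose $Y=\sqrt{f_x/(\zeta S_b)}\,e$ and $Y'=\sqrt{f_y/(\zeta S_a)}\,\iota e$. By \eqref{conf}, the operator $h_x-\iota^{-1}h_y\iota$ is bounded below by
\[\frac{-\dot f_xG_1-f_x\cs d}{\zeta S_b}+\frac{\dot f_yG_2-f_y\cs d}{\zeta S_a}+\frac2\zeta\sqrt{\frac{f_xf_y}{S_aS_b}}.\]
By \eqref{id2} this number equals $p\mathcal E/\zeta$. The min-max principle gives the inequality for the $\kappa_i$.

Finally, apply \eqref{LZ} at $x$ and $y$, where $\sin\vt_x=\sn d/(\zeta S_b)$ and $\sin\vt_y=\sn d/(\zeta S_a)$. Since $\zeta^2Z_*=2\delta$, and by \eqref{id1},
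\begin{align*}
\min(\alpha,\beta)^2\ge\frac{\sn^2d}{2\delta p^2S_a^2S_b^2}&=\frac{2\eta T_aT_b-T_a^2-T_b^2-K\zeta^2}{2\delta p^2}\\
&=1-\frac{\delta+2}{\delta}\varrho^2-\frac{K(\delta+2)}{2p^2}.
\end{align*}
As $(\delta+2)\varrho\le\delta$, this implies \eqref{lower}.
\end{proof}

\begin{lemm}\label{alg}
In alternative (a), $\mathcal E>0$.
\end{lemm}
\begin{proof}
Since $A+B=2\delta$,
\begin{equation}\label{E}
\mathcal E=A(w_x-1)+B(w_y-1)+\delta(2-\alpha-\beta)-(\sqrt\alpha-\sqrt\beta)^2,
\end{equation}
and only the last term can be negative. Recall that $(\delta+2)\varrho\le\delta$.

\smallskip
\emph{Case 1: $K\le vT_a$.} This always holds if $K\le0$. Put $\epsilon=\min(\alpha,\beta)$. As $K/p^2\le\varrho(1+\varrho)$, \eqref{lower} gives
\[1-\epsilon^2\le\varrho+\tfrac12\delta(1+\varrho)\le\delta.\]
Hence $(\sqrt\alpha-\sqrt\beta)^2\le(1-\epsilon)^2\le\delta(1-\epsilon)<\delta(2-\alpha-\beta)$.

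\smallskip
\emph{Case 2: $K>vT_a$ and $\beta\le\alpha$.} By (C1), $w_x>f_xC_a=\alpha\chi$, where
\[\chi=\frac{pT_a}{T_a^2-K}=1+\frac{K-vT_a}{T_a^2-K}>1.\]
Put $\tau=\beta/\alpha\le1$. Using also $w_y>\alpha$, we obtain
\begin{align*}
\mathcal E/\alpha&>A(\chi-1)+\delta(1-\tau)-(1-\sqrt\tau)^2\\
&\ge(1-\tau)\Big(A(\chi-1)+\delta-\frac{1-\sqrt\tau}{1+\sqrt\tau}\Big).
\end{align*}
Since $f_y>f_x$, we have $\sqrt\tau\ge\tau^2\ge S_a^2/S_b^2$. Since $B\ge0$, we have $\eta\ge T_a/T_b$, so $\delta\ge2v/T_b$ and $A\ge4v/T_b$. The last bracket is therefore at least
\[\frac{2v(T_aT_b+K)}{T_b(T_a^2-K)}-\frac{4pv}{T_a^2+T_b^2-2K}
=\frac{4v(T_b^2-K)(K-vT_a)}{T_b(T_a^2-K)(T_a^2+T_b^2-2K)}>0.\]

\smallskip
\emph{Case 3: $K>vT_a$ and $\alpha<\beta$.} This is the only place where (C3) is used. If $q$ were non-increasing, then \eqref{ab}, with $a<b$ and $T_a>T_b$, would give $\beta\le\alpha$. So $\lambda''\ge0$, and hence $f_y\le e^{vb}$. Also $\sqrt K<T_b<p$ and $v<\sqrt K$. By convexity of the exponential,
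\[\frac{f_y^2-1}{S_b^2}\le\frac v{\sqrt K}\,\frac{e^{2\sqrt Kb}-1}{S_b^2}=2v(T_b+\sqrt K)\le4pv.\]
Thus $\beta^2\le(1+\varrho)^2-K/p^2$, and \eqref{lower} yields
\[\beta^2-\alpha^2\le3\varrho+\varrho^2+\frac{K\delta}{2p^2}\le\frac{3\varrho}{1-\varrho}+\frac\delta2\le2\delta.\]
Consequently
\begin{equation}\label{loss}
(\sqrt\beta-\sqrt\alpha)^2\le\frac{\beta^2-\alpha^2}{4\alpha}\cdot\frac{\beta-\alpha}{\beta+\alpha}\le\frac{\delta(1-\alpha)}{2\alpha}.
\end{equation}

To estimate $w_x$, let $\ell$ solve $\ddot\ell=K\ell$ with the same value and derivative as $f$ at $t(x)$. Then $\ell(m)=w_x$, and $\ell\ge f$ by (C2). Put
\[\xi_1(t)=\frac{S(t-t(y))}{S_b},\qquad\xi_2(t)=\frac{S(t(x)-t)}{S_a}.\]
Then $2\ell=\alpha\xi_1+\alpha'\xi_2$ for some $\alpha'>0$. For $t(y)<t<t(x)$, the inequality $Z(x,y,t)\le Z_*$ says that $f^2\ge\xi_1\xi_2$. At the point where $\alpha\xi_1=\alpha'\xi_2$ we deduce $\alpha\alpha'\ge1$. Hence
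\[w_x-1=\frac{\alpha+\alpha'}2-1\ge\frac{(1-\alpha)^2}{2\alpha}.\]
As $A\ge\delta$, the first three terms of \eqref{E} add up to more than $\delta(1-\alpha^2)/(2\alpha)$. Now \eqref{loss} gives $\mathcal E>0$.
\end{proof}

\begin{lemm}\label{diag}
In alternative (b), let $e_1=X^T/L$ at $x_0$. Then $(\nabla_{e_1}h)(e,e)>0$ for $e=e_1$ and for all unit tangent vectors $e\perp e_1$.
\end{lemm}
\begin{proof}
Recall that $he_1=(V/u)e_1$. For $e\perp e_1$ we have $e(V)=e(u)=0$, so
\[0\ge\tfrac12\nabla^2L^2(e,e)=|(V-uh)e|^2-u\,(\nabla_eh)(e,X^T).\]
Lemma \ref{codazzi} then gives $(\nabla_{e_1}h)(e,e)>0$.

For $e=e_1$, intersect $\S$ near $x_0$ with the totally geodesic surface $I\times\gamma$, where $\gamma$ is the geodesic of $N$ tangent to $\pi_*e_1$. Parametrize the resulting curve by $t$. Let $z(t)\in(0,1)$ be the $\p_t$-component of its $\hat g$-unit normal in $I\times\gamma$. Its curvature for $\bar g$ is $f\dot z-\dot fz$. Its points at heights $m+a$ and $m-b$ have
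\[d=\int_{-b}^a\phi(z(m+s))\,ds,\qquad\phi(z)=\frac z{\sqrt{1-z^2}}.\]
The function $(1-z^2)/f^2$ is at most $L^2$, with equality at $m$, so it has its maximum $Z_*$ there. This gives $z(m)=\delta/\zeta$ and $\dot z(m)=2v/\zeta$. In other words, $z(m+s)$ agrees to first order at $s=0$ with
\[z_0(s)=\big(\delta C(s)+2vS(s)\big)/\zeta.\]

For small $a>0$, define $b$ by $T_a-T_b=2v$, and $d_0$ by $\omega(d_0)=G(a,b)$. Then $G_1/(\zeta S_b)=z_0(a)$ and $G_2/(\zeta S_a)=z_0(-b)$. Differentiating $\omega(d_0)=G$ in $a$ and using \eqref{id1}, we obtain $d_0=\int_{-b}^a\phi(z_0(s))\,ds$. By \eqref{W}, $d\ge d_0$. Letting $a\to0$ gives $\ddot z(m)\ge z_0''(0)=Kz(m)$. Therefore, at $m$,
\[\frac{d}{dt}(f\dot z-\dot fz)=f\ddot z-\ddot fz\ge qz>0.\]
The normal of the curve equals $\nu$ at $x_0$, so its curvature agrees to first order with the value of $h$ on its unit tangent. Since $e_1$ is a principal direction, the derivative of that value is $(\nabla_{e_1}h)(e_1,e_1)$.
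\end{proof}

\noindent\textit{Proof of Theorem \ref{A}:}
In alternative (a), apply Lemmas \ref{couple} and \ref{alg}. In alternative (b), let $x=\exp_{x_0}(se_1)$ and $y=\exp_{x_0}(-se_1)$ in $\S$, with $s>0$ small. By \eqref{basic}, $r(x)>r(y)$ and $u(x)>u(y)$. Identify tangent spaces by parallel transport, and let $\iota$ be the reflection in $e_1^\perp$. It commutes with $h_{x_0}$, so
\[h_x-\iota h_y\iota=s\,\big(\nabla_{e_1}h+\iota(\nabla_{e_1}h)\iota\big)+o(s).\]
The bracket is block diagonal, and positive definite by Lemma \ref{diag}. Hence $\kappa_i(x)>\kappa_i(y)$ for all $i$.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{corA}:}
Part (i) is immediate. In (ii), both sides of the equation are positive at a highest point. At any point where they are positive, choose $i$ with $a_i\ne0$ and $H_i$ largest. Then $H_j\ge cH_i>0$ for some $j>i$, with a uniform constant $c>0$. If $i\ge1$, the inequality $H_j\le H_i^{j/i}$ bounds $H_i$ away from zero, and if $i=0$ this is trivial. By connectedness, both sides are positive everywhere.

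Suppose that $\S$ is not a slice, and take $x,y$ from Theorem \ref{A}. Then $\kappa(x)\in\Gamma_k$. For $i<j\le k$,
\[H_j(x)H_i(y)\ge H_i(x)H_j(y),\]
with strict inequality if $H_i(y)>0$. This is clear if $H_j(y)=0$, and otherwise it follows from the monotonicity of $H_j/H_i$ on $\Gamma_j$. Multiplying by $a_i(y)b_j(y)$ and summing, we get
\[\sum_j b_j(y)H_j(x)>\sum_i a_i(y)H_i(x).\]
Since $b_j(x)\ge b_j(y)$ and $a_i(x)\le a_i(y)$, this contradicts the equation at $x$.\qed

\medskip
For curvature quotients (C3) is not needed. The following proof is a pointwise form of the Minkowski argument in \cite{WX}, compare also \cite{AIR}.

\begin{prop}\label{quot}
Assume (C1) and (C2), and let $0\le l<k\le n-1$. If $\S$ is star-shaped, $H_l$ has no zeros and $H_k/H_l$ is constant, then $\S$ is a slice.
\end{prop}
\begin{proof}
We have $\kappa\in\Gamma_k$ and $F=(H_k/H_l)^{1/(k-l)}\equiv c>0$. In a principal frame, \eqref{basic}, Lemma \ref{codazzi} and $\nabla F=0$ give
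\[\sum_iF_i\nabla_i\nabla_i(u-c\Phi)\le\sum_iF_i(\kappa_i-c)(V-u\kappa_i)-q\lambda^{-3}u\sum_iF_i\big(L^2-\<X,e_i\>^2\big).\]
By \eqref{NM}, the first sum on the right is non-positive. By the strong maximum principle $u-c\Phi$ is constant, and so $uL\equiv0$. As $u^2+L^2>0$ and $L$ vanishes somewhere, $L\equiv0$.
\end{proof}

\section{Rigidity without star-shapedness}

In this section $N$ has constant curvature $K$. We begin with some formulae for a hypersurface of $I\times_\lambda\mathbb U$ which is invariant under the rotations about an axis $I\times\{o\}$. Let $\theta$ be the distance from $o$ in $\mathbb U$. Suppose that the profile curve runs from a top point on the axis to a bottom point on the axis, with $0<\vt<\pi$ in between. Let primes now denote derivatives along the profile with respect to $\hat g$-arclength, so that $\theta'=\cos\vt$ and $t'=-\sin\vt$. By \eqref{conf} the principal curvatures are
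\[\mu_1=f\vt'-\dot f\cos\vt,\qquad\mu_2=f\sin\vt\,\frac{\cs\theta}{\sn\theta}-\dot f\cos\vt,\]
the second with multiplicity $n-2$. With $\rho=\lambda\sn\theta$, differentiation gives
\begin{gather}
\mu_2'=(\mu_1-\mu_2)\frac{\rho'}\rho-q\sin\vt\cos\vt,\label{rot1}\\
\Big(\frac{\sin\vt}{\sn\theta}\Big)'=\frac{\Psi}{\sn\theta}\,\theta',\qquad\text{where }\Psi=\lambda(\mu_1-\mu_2).\label{rot2}
\end{gather}

\medskip
\noindent\textit{Proof of Theorem \ref{C}(i):}
Suppose that $\S$ is such a hypersurface.

\emph{Step 1: symmetry.} Let $o$ be the centre of the smallest ball containing $\pi(\S)$. If $K>0$, we may assume that $\mathbb U$ is centred at $o$. For a geodesic $\gamma$ through $o$, the totally geodesic hypersurfaces orthogonal to $\gamma$ foliate $\mathbb U$. The reflections in them are isometries of $I\times_\lambda\tilde N$. Alexandrov's method for elliptic equations \cite{A,Kor} produces a leaf in which $\S$ is symmetric, and away from which $\S$ is transversal to the orthogonal trajectories of the foliation. By uniqueness of the smallest ball, this leaf contains $o$. As $\gamma$ is arbitrary, $\S$ is rotational and $\sin\vt\ne0$ off the axis. So $\S$ has the form described above.

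\emph{Step 2: the flux.} At the top point $\mu_1=\mu_2=c>0$. On the range of $\mu_2$, the equation can be solved as $\mu_1=\Lambda(\mu_2)$, where $\Lambda$ is smooth and decreasing, $\Lambda(c)=c$ and $\Lambda_s(c)=-(n-2)$. For $s<c$ we have $\Lambda(s)>s$, and Schur-concavity gives $\Lambda_s=-(n-2)F_2/F_1\le-(n-2)$. The function
\[Q(s)=(s-c)\exp\int_c^s\Big(\frac{n-1}{\sigma-\Lambda(\sigma)}-\frac1{\sigma-c}\Big)d\sigma\]
is smooth and satisfies
\[(s-\Lambda)Q_s=(n-1)Q,\qquad(s-\Lambda)Q_{ss}=(n-2+\Lambda_s)Q_s.\]
Hence $Q_s>0$, and $Q_s$ is non-decreasing for $s\le c$. Put $\mathcal F=\rho^{n-1}Q(\mu_2)$. It vanishes at both ends of the profile. By \eqref{rot1},
\begin{equation}\label{flux}
\mathcal F'=-\sn^{n-1}\theta\;\mathcal M\,Q_s(\mu_2)\sin\vt\;\theta',
\end{equation}
and by the equation for $Q$,
\begin{equation}\label{Psi}
\Psi=\frac{-(n-1)\mathcal F}{\sn^{n-1}\theta\;\lambda^{n-2}Q_s(\mu_2)}.
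\end{equation}

\emph{Step 3: comparison of the two sheets.} Let the upper arc run from the top to the first point $P$ where $\vt=\pi/2$, and let $\theta_0=\theta(P)$. By \eqref{flux} and (C2), $\mathcal F<0$ on this arc after its initial point. So $\mu_2<c<\mu_1$ there, and in particular $\vt'(P)>0$. Let the lower arc start at $P$ and continue as long as $\vt>\pi/2$. It ends at some $\theta_1<\theta_0$, where either $\vt=\pi/2$, or $\theta_1=0$ and we are at the bottom point. Both arcs are graphs over $\theta$, and we mark the upper and lower ones by $+$ and $-$. By (C1) and (C4), $\lambda^+>\lambda^-$ and $\mathcal M^+\ge\mathcal M^-$. We claim that
\begin{equation}\label{claim}
\mu_2^+>\mu_2^-\quad\text{and}\quad\Psi^+<\Psi^-\qquad\text{on }(\theta_1,\theta_0).
\end{equation}
At $P$ we have $\theta'=\mathcal F'=0$, while $\lambda$ and $\rho$ have negative derivatives along the profile. So $\mu_2'<0$ by \eqref{rot1}, and then $\Psi'>0$ by \eqref{Psi}. This proves \eqref{claim} near $\theta_0$.

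Suppose that \eqref{claim} holds on $(\theta,\theta_0)$, where $\theta>\theta_1$. Integrating \eqref{rot2} and \eqref{flux} from $P$, we obtain on $[\theta,\theta_0)$
\begin{gather}
\frac{\sin\vt^+-\sin\vt^-}{\sn}=\int^{\theta_0}_{\,\cdot}\frac{\Psi^--\Psi^+}{\sn}>0,\label{c1}\\
\mathcal F^+-\mathcal F^-=\int^{\theta_0}_{\,\cdot}\sn^{n-1}\big(\mathcal M^+Q_s^+\sin\vt^+-\mathcal M^-Q_s^-\sin\vt^-\big)>0.\label{c2}
\end{gather}
In \eqref{c2} we used \eqref{c1} and $\mu_2^-<\mu_2^+<c$. Thus $\mathcal F^-<\mathcal F^+<0$ at $\theta$. As $\rho^+>\rho^-$, it follows that $Q(\mu_2^-)<Q(\mu_2^+)$, and then \eqref{Psi} gives $\Psi^+<\Psi^-$ at $\theta$. By continuity, \eqref{claim} holds on the whole interval.

If $\theta_1>0$, then \eqref{c1} at $\theta_1$ gives $\sin\vt^+>1$. If $\theta_1=0$, then \eqref{c2} gives $\mathcal F^+(0)>\mathcal F^-(0)$, although both vanish. Either way we have a contradiction.\qed

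\medskip
The next lemma does not involve an equation.

\begin{lemm}\label{convex}
Assume (C1). If $\S\subset M$ is convex with $H_2>0$ and is not star-shaped, then it lifts to a closed embedded hypersurface of $I\times\mathbb U$, for a suitable choice of the hemisphere if $K>0$.
\end{lemm}
\begin{proof}
\emph{Step 1.} Suppose first that $h>0$. By \eqref{basic}, $0$ is a regular value of $u$. Every critical point of $u$ with $u<0$ has $X^T=0$ and $\nabla^2u=h(V-uh)>0$. So each component of $\{u\le0\}$ is a closed disc. Let $\tilde\S$ be a component of the preimage of $\S$ in $I\times\tilde N$. Let $P\subset\tilde\S$ be a lift of such a disc, and let $P'$ be the component of $\{u\ge0\}$ which contains $\p P$.

Where $u\ne0$, the projection $\pi$ is a local diffeomorphism. Where $u=0$, we have $\hat h=\lambda h>0$. Near such a point, in normal coordinates $(x_1,x')$ on $\tilde N$, the hypersurface is a graph $x_1=\psi(t,x')$ with negative definite Hessian. Each of the two parts $\{\pm u\ge0\}$ then projects homeomorphically onto the same strictly convex region $\{x_1\le\max_t\psi\}$.

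Thus $P$ and $P'$, with the metric pulled back from $\tilde N$, are complete manifolds of curvature $K$ with strictly convex boundary. Their shortest paths are geodesics, of length at most $\pi/\sqrt K$ if $K>0$, and so project to shortest paths of $\tilde N$. Hence $\pi$ maps $P$ and $P'$ isometrically onto convex sets $D$ and $D'$, which coincide near $\p D$. We have $D\subset D'$, because $D$ is the convex hull of its boundary. We have $D'\subset D$, because $D\cap D'$ is open and closed in $D'$. Therefore $\tilde\S=P\cup P'$ is compact, and $\pi(\tilde\S)=D$ is a proper convex subset of $\tilde N$.

\emph{Step 2.} In general, deform $\S$ with normal velocity $-e^{R\Phi}\nu$. If $e$ is a unit vector with $he=0$, then by \eqref{basic} the variation of $h(e,e)$ is
\[e^{R\Phi}\big(RV+R^2\<X,e\>^2+\sec(e,\nu)\big),\]
which is positive for large $R$. So $\S$ is a smooth limit of strictly convex hypersurfaces, and these are not star-shaped. By Step 1, $\tilde\S$ is compact, which finishes the proof if $K\le0$.

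If $K>0$, Step 1 also shows that $D=\pi(\tilde\S)$ is the intersection of the sphere with a closed convex cone contained in a half-space. If the cone contains no line, then $D$ lies in an open hemisphere. Otherwise $D$ contains two antipodal points. Each of them lies in a small closed ball contained in $D$, namely the projection of a $\hat g$-ball touching $\tilde\S$ from inside. By convexity, $D$ is then a closed hemisphere. So $\tilde\S$ touches the totally geodesic hypersurface $I\times\p D$ above every point of $\p D$. At a touching point, the distance to $I\times\p D$ has a critical point on $\tilde\S$ with Hessian $h$, which has rank at least $2$. Hence the touching points lie locally in submanifolds of dimension $n-3$, and they cannot project onto $\p D$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{C}(ii):}
By Lemma \ref{convex} and part (i), $\S$ is star-shaped. Under (C3), Corollary \ref{corA} applies.\qed

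\medskip
\noindent\textit{Proof of Theorem \ref{B}:}
We know that $\kappa\in\Gamma_k$. In particular $H_2>0$, and $\S$ is convex if $k=n-1$. By Theorem \ref{C}(ii), applied to $(H_k/H_l)^{1/(k-l)}$, it is star-shaped. By Proposition \ref{quot}, it is a slice.\qed

\medskip
The examples come from a Lyapunov--Schmidt reduction, as in \cite{PX}.

\medskip
\noindent\textit{Proof of Theorem \ref{D}:}
Identify $\mathbb R\times\mathbb S^{n-1}$ with $\mathbb R^n\setminus\{0\}$ so that $|x|=e^t$. The Euclidean metric corresponds to $f_0=e^{-t}$. We consider a smooth family $f_\varepsilon$ on $-1\le t\le2$ with $\mathcal M=\varepsilon\mathcal M_1(t)$, where $\mathcal M_1>0$.

Fix a unit vector $e$, and let $\S_R$ be the unit sphere centred at $Re$, for $2\le R\le5$. Let $\xi=\<x-Re,e\>$ on $\S_R$. Let $F$ be smooth and symmetric near $\mathbf 1=(1,\dots,1)$, with $F(\mathbf1)=0$ and $F_i(\mathbf1)=1/(n-1)$. We look for $\Theta\in\mathbb R$ and a normal graph over $\S_R$, given by a rotationally invariant function $\psi\perp\xi$, such that
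\[F(\kappa)=\Theta\,\xi\]
for the metric defined by $f_\varepsilon$. At $\varepsilon=0$ the linearization is $(\psi,\Theta)\mapsto-\frac1{n-1}\Delta\psi-\psi-\Theta\xi$, which is invertible in H\"older spaces. The implicit function theorem gives a solution for small $\varepsilon$, depending smoothly on all parameters, uniformly on compact sets. Its $\varepsilon$-derivative at $0$ does not depend on $F$. The resulting spheres are strictly convex and not star-shaped. It remains to arrange that $\Theta=0$.

Consider first $F=F^b=H_1-1+b(H_2-2H_1+1)$, and let $Q(s)=s-1+b(s-1)^2$. On a rotational hypersurface,
\[F^b=Q(\mu_2)+\frac{\mu_1-\mu_2}{n-1}\,Q_s(\mu_2).\]
So \eqref{rot1} gives
\begin{equation}\label{flux2}
\big(\rho^{n-1}Q(\mu_2)\big)'=\Theta\,\xi\,(\rho^{n-1})'-\varepsilon\sin^{n-1}\theta\;\mathcal M_1Q_s(\mu_2)\sin\vt\;\theta'.
\end{equation}
Integrate along the profile. Since $\int\xi\,d(\rho^{n-1})=-\int\rho^{n-1}d\xi>0$, for $\varepsilon>0$ the number $\Theta/\varepsilon$ is a positive multiple of the line integral
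\[\mathcal I=\int\sin^{n-1}\theta\;\mathcal M_1\big(1+2b(\mu_2-1)\big)\sin\vt\;d\theta.\]
A ray from the origin meets the round sphere $\S_R$ at equal angles, so $\sin\vt^+=\sin\vt^-$ at $\varepsilon=0$. Hence
\begin{equation}\label{I0}
\mathcal I\big|_{\varepsilon=0}=\int_0^{\theta_0}\sin^{n-1}\theta\,\sin\vt\;\big(\mathcal M_1^+-\mathcal M_1^-\big)\,d\theta.
\end{equation}

(i) Choose $\mathcal M_1$ strictly increasing for $1\le|x|\le3$ and strictly decreasing for $4\le|x|\le6$, with small logarithmic derivative. Let $f_\varepsilon$ solve $f-\ddot f=\varepsilon\mathcal M_1f^{n-1}$ with the same data as $e^{-t}$ at $t=0$. For small $\varepsilon>0$, (C1) and (C2) hold and $q$ is decreasing. By \eqref{I0}, $\p_\varepsilon\Theta|_{\varepsilon=0}$ is positive for $R=2$ and negative for $R=5$. This derivative does not depend on $F$, so we may take $F=(H_k/H_l)^{1/(k-l)}-1$. For small $\varepsilon>0$, some $R\in(2,5)$ then has $\Theta=0$.

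(ii) Take $R=2$ and the Schwarzschild metrics $\lambda'^2=1-\frac{2\varepsilon}n\lambda^{2-n}$ in isotropic coordinates, so that $\mathcal M_1\equiv1$. Now \eqref{I0} vanishes and $\Theta=O(\varepsilon^2)$. Let $\mu=\p_\varepsilon\mu_2|_{\varepsilon=0}$. Then $\p_\varepsilon\mathcal I|_{\varepsilon=0}=J_0+2bJ$, where $J_0$ does not depend on $b$ and
\[J=\int_0^{\theta_0}\sin^{n-1}\theta\,\sin\vt\;(\mu^+-\mu^-)\,d\theta.\]
By \eqref{flux2}, on both sheets
\[\rho^{n-1}\mu=-\int_0^\theta\sin^{n-1}\theta\,\sin\vt\,d\theta<0.\]
As $\rho^+>\rho^-$, we get $\mu^+>\mu^-$, and so $J>0$. Fix $b_1<-J_0/(2J)<b_2$. For small $\varepsilon>0$, $\Theta$ has opposite signs at $b_1$ and $b_2$, so it vanishes for some $b$ between them.

The function $F^b$ is elliptic on a neighbourhood of $\mathbf1$ which contains the curvatures of this sphere. It is Schur-concave if $b\ge0$, so Theorem \ref{C}(i) forces $b<0$. The equation $F^b=0$ thus has the stated form, with $\beta=-b/(1-2b)$. Scaling gives an example for every positive mass.\qed

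\begin{RK}
Two questions remain open. The main one is whether Theorem \ref{B} holds without convexity when $n\ge4$ and $2\le k\le n-2$. By Proposition \ref{quot} and Theorem \ref{C}, a counterexample could be neither star-shaped nor convex, and could not lift to a closed hypersurface of $I\times\mathbb U$. By Theorem \ref{D}, a proof would have to use both (C4) and more than the ellipticity of $H_k/H_l$. The second question is whether (C3), which enters only in Case 3 of Lemma \ref{alg}, can be dropped from Theorem \ref{A}.
\end{RK}

\end{document}
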